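\documentclass[aps,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\begin{document}

\title{Bounded collective memory and infinite-order condensation\\ in Poisson renewal resetting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poisson resetting erases the memory of a single continuous-time random walker. For $N$ walkers, where the $k$th farthest is reset with probability $\propto k^{-\zeta}$, an approximate theory recently predicted a discontinuous transition at $\zeta=1$ to a phase that ages up to a time $\sim N^{\zeta-1}$. Here we solve the dynamics of the mass at the reset point directly from the particle model, in any dimension and for any jump density. When the mean waiting time exceeds the inverse reset rate, and in particular when it diverges, we prove that no rank bias can extend macroscopic memory beyond a time independent of $N$. The transition is then a condensation of infinite order. The fraction of walkers outside the condensate vanishes as $\rho^{1/(1-\zeta)}$, with an explicit $\rho<1$. Their number grows as $N^{\rho}$ at $\zeta=1$ and has an explicit limiting distribution for $\zeta>1$. We also obtain the exact aging curve, prove that the $N^{\zeta-1}$ law holds when the diffusion limit is taken first, and solve the stationary hydrodynamic equation for all $\zeta<1$.
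\end{abstract}

\maketitle

\section{Introduction}

A system with broadly distributed waiting times remembers how long ago it was prepared. Such aging is observed in blinking nanocrystals, membrane proteins and foraging birds~\cite{brokmann,weigel,vilkPRX}, and is commonly modeled by the continuous-time random walk (CTRW)~\cite{metzler,schulz}. Stochastic resetting~\cite{EM,review} acts in the opposite direction: a single CTRW whose position and clock are reset at a constant rate reaches a steady state~\cite{kusmierz}. How much memory can be recovered when many walkers share a fixed supply of resets?

Vilk~\cite{vilk} recently studied this question for $N$ walkers ranked by their distance from the origin, with rank $k$ reset with probability $\propto k^{-\zeta}$. Using hydrodynamic equations, an adiabatic closure and simulations, that work found a macroscopic mass at the origin, which grows algebraically in time under strong bias. It proposed a discontinuous transition at $\zeta=1$ to a nonstationary phase, with aging cut off only at $t_c\sim N^{\zeta-1}$, or $\ln N$ at $\zeta=1$. It also noted that the approximate solution for extremal resets collapses at a finite time. The state after the collapse, its consequences for the phase diagram, and the stationary density for $0<\zeta<1$ were not determined.

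In this work we settle these questions. The particles at the origin form a closed stochastic system, which we analyze at finite $N$ with error bounds that are uniform in time and in the reset rule. This changes the phase diagram. At any fixed microscopic time scale the proposed aging phase is a stationary condensate, reached in a time independent of $N$, and the transition to it is of infinite order. The scaling laws of Ref.~\cite{vilk} for the localized mass hold in a different limit, in which we prove them.

Selection of extreme particles has been studied for Brownian and scaled Brownian motion~\cite{bees,VAM,MV}, and rank-dependent selection for branching diffusions~\cite{groisman,mercer}. Collapse and localization also arise from cooperative reproduction~\cite{VM} and from position-dependent resetting~\cite{keidar}, by different mechanisms. Our closed system resembles a many-server queue, and we borrow the martingale description of ages used for such queues~\cite{kaspi}. In the usual loss queues~\cite{kelly,wang} an arrival at a full system is rejected, whereas here it displaces an occupant, and this is what limits the memory. We also use a Lyapunov functional of a type known from age-structured population models~\cite{MMW,ma}.

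\section{Model definition and main results}
\label{sec:model}

We study the model of Ref.~\cite{vilk} in a more general form. Each of $N$ particles performs a CTRW in $\mathbb R^d$ with an arbitrary jump density $\omega$. Waiting times have density $\psi$, survival probability $\Psi$ and mean $\mu\le\infty$. A particle of age $\tau$ (the time since its last jump or reset) jumps at rate $h(\tau)=\psi(\tau)/\Psi(\tau)$, and we assume only that $h\le h_0<\infty$. The case considered in Ref.~\cite{vilk} is $d=1$ with
\begin{equation}
\Psi(\tau)=(1+\tau/\tau_0)^{-\beta},\qquad \omega(\xi)=\frac{1}{2\ell}e^{-|\xi|/\ell}.
\label{eq:pareto}
\end{equation}
Resets occur at total rate $rN$. At each reset the $k$th farthest particle is chosen with probability $p_k$, where $p_1\ge\dots\ge p_N$, and its position and age are set to zero. \emph{Collective bias resets} have $p_k\propto k^{-\zeta}$, with $\zeta=0$ for independent and $\zeta=\infty$ for extremal resets. Particles at the origin are tied in rank, and we order them uniformly at random at each reset. Other conventions are treated in Sec.~\ref{sec:largeN}.

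Let $K$ be the number of particles away from the origin and $m=1-K/N$ the localized mass. We write $F(k)=p_1+\dots+p_k$ and
\begin{equation}
\tilde\mu(\alpha)=\int_0^\infty\Psi(\tau)e^{-\alpha\tau}d\tau,\qquad
\hat\psi(\alpha)=\int_0^\infty\psi(\tau)e^{-\alpha\tau}d\tau=1-\alpha\tilde\mu(\alpha).
\end{equation}
Unless stated otherwise we assume $r\mu>1$, which covers the whole regime $\beta<1$ of the proposed transition. There are then unique constants $\alpha_*\in(0,r)$ and $\rho\in(0,1)$ such that
\begin{equation}
r\tilde\mu(\alpha_*)=1,\qquad \rho=\hat\psi(\alpha_*)=1-\alpha_*/r .
\label{eq:star}
\end{equation}

Our first result, derived in Sec.~\ref{sec:general}, is a bound on collective memory. For every $N$ and every rule $p_k$ there are a mass $m_N$ and a rate $\alpha_N>\alpha_*$, given by Eq.~\eqref{eq:fixed}, such that
\begin{equation}
\langle|m(t)-m_N|\rangle\le B\left(e^{-\alpha_Nt/3}+N^{-1/4}\right)
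\label{eq:main1}
\end{equation}
for all $t\ge0$ and all initial positions and ages. Here and below $B$ denotes constants that depend only on $r$ and $\psi$. The macroscopic relaxation rate is thus at least $\alpha_*/3$, however large the population or strong the bias.

In Sec.~\ref{sec:bias} we identify the transition. In the steady state of collective bias resets, as $N\to\infty$,
\begin{subequations}
\label{eq:main2}
\begin{align}
\zeta<1:&\quad K/N\to u(\zeta)>0,\qquad u(\zeta)\simeq\rho^{1/(1-\zeta)}\ \text{ as }\zeta\to1^-,\label{eq:sub}\\
\zeta=1:&\quad K/N^{\rho}\to e^{-(1-\rho)\gamma_E},\label{eq:crit}\\
\zeta>1:&\quad \Pr(K=k)\to\frac1Z\prod_{i=1}^k\frac{\rho}{F_\infty(i)} .\label{eq:super}
\end{align}
\end{subequations}
The first two limits hold in probability, $\gamma_E$ is Euler's constant, $F_\infty=\lim_{N\to\infty}F$, and $Z$ is a normalization. The order parameter $u$ vanishes at $\zeta=1$ together with all its derivatives. For the kernel in Eq.~\eqref{eq:pareto} we also find the stationary hydrodynamic density for all $\zeta<1$.

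Finally, in Sec.~\ref{sec:aging} we determine when aging does occur. Let all particles start at the origin with age zero, and let $h$ be nonincreasing, as it is for Eq.~\eqref{eq:pareto}. For every $1\le\zeta\le\infty$ and any value of $r\mu$,
\begin{equation}
m(t)\to\min\left\{1,\ \Psi(t)+r\int_0^t\Psi(\tau)\,d\tau\right\}
\label{eq:main3}
\end{equation}
in probability as $N\to\infty$. For $\beta<1$ aging is therefore a transient that ends in complete condensation. The cutoff $t_c\sim N^{\zeta-1}$ applies when it is short compared with $1/\alpha_*$, and in that regime we obtain the full crossover function, Eq.~\eqref{eq:crossover}.

\section{General rank-based resets}
\label{sec:general}

\subsection{Closed equation for the localized mass}

The $K$ particles away from the origin hold ranks $1,\dots,K$, wherever they are. A reset picks one of them with probability $F(K)$, so each particle at the origin is reset at rate
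\begin{equation}
a(m)=r\,\frac{1-F(K)}{m}.
\label{eq:a}
\end{equation}
This is $rN$ times the average of the $Nm$ smallest $p_k$. It is therefore nondecreasing in $m$, and runs from $\alpha_0\equiv rNp_N$ at $m=1/N$ to $r$ at $m=1$. We set $a(0)=\alpha_0$ and interpolate linearly between multiples of $1/N$.

Call a \emph{visit} the stay of a particle at the origin until its next jump or reset. Every reset opens a visit, and jumps never land exactly at the origin. Visits therefore open at the constant rate $rN$, and each closes at rate $h(\tau)+a(m)$. Their ages $\tau_i$ form a Markov process that involves neither $d$ nor $\omega$.

For a function $0\le\varphi\le1$ define $m_\varphi=N^{-1}\sum_i\varphi(\tau_i)$, with the sum over open visits. The choice $\varphi=1$ gives $m$. The choice $\varphi=h/h_0$ gives $j/h_0$, where $j=N^{-1}\sum_ih(\tau_i)$ is the jump flux out of the origin. Fix $t$, and for $s\le t$ let
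\begin{equation}
W(s)=\frac1N\sum_i\varphi(\tau_i+t-s)\,\frac{\Psi(\tau_i+t-s)}{\Psi(\tau_i)},\qquad \tau_i=\tau_i(s).
\end{equation}
Then $W(t)=m_\varphi(t)$, and each summand lies in $[0,1]$. Between events a summand grows at the relative rate $h(\tau_i)$, which cancels its mean loss by jumps. Only resets contribute to the drift, and
\begin{equation}
dW=\left[r\varphi(t-s)\Psi(t-s)-a(m(s))\,W\right]ds+d\mathcal M .
\label{eq:dW}
\end{equation}
The martingale $\mathcal M$ has jumps of size at most $1/N$ at total rate at most $N(r+h_0)$. Its variance thus grows at rate at most $(r+h_0)/N$. With $A(t)=\int_0^ta(m(s))\,ds$, integration of Eq.~\eqref{eq:dW} gives the exact equation
\begin{equation}
m_\varphi(t)=e^{-A(t)}W(0)+r\int_0^t\varphi(\tau)\Psi(\tau)\,e^{-[A(t)-A(t-\tau)]}d\tau+\eta_\varphi(t),
\label{eq:exact}
\end{equation}
where $\eta_\varphi(t)=\int_0^te^{-[A(t)-A(s)]}d\mathcal M(s)$ is a noise term.

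\subsection{Steady state}

Setting $A=\alpha t$ in Eq.~\eqref{eq:exact} motivates the definition of $(m_N,\alpha_N)$ by
\begin{equation}
m_N=r\tilde\mu(\alpha_N),\qquad \alpha_N=a(m_N).
\label{eq:fixed}
\end{equation}
The function $m-r\tilde\mu(a(m))$ is continuous with values in $[-\infty,\infty)$, and strictly increasing where finite. It is negative at $m=0$ and equals $\hat\psi(r)>0$ at $m=1$. Hence Eq.~\eqref{eq:fixed} has a unique solution, and $0<m_N<1$. Since $\tilde\mu$ is decreasing, comparison with Eq.~\eqref{eq:star} gives
\begin{equation}
\alpha_N>\alpha_*\qquad\text{for every $N$ and every rule }p_k.
\label{eq:ceiling}
\end{equation}
The corresponding density of ages is $n(\tau)=r\Psi(\tau)e^{-\alpha_N\tau}$, so long waiting times are cut off at $1/\alpha_N$. Equation~\eqref{eq:ceiling} expresses mass conservation. If the cutoff were later than $1/\alpha_*$, the origin would hold more than all the particles.

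\subsection{Relaxation}

We now prove that this state attracts every initial condition. Write $\alpha=\alpha_N$. In Appendix~\ref{app:estimates} we show that, for $N$ above a threshold depending only on $r$ and $\psi$,
\begin{equation}
\langle e^{-A(t)}\rangle\le e^{6-2\alpha t/3},\qquad \langle|\eta_\varphi(t)|\rangle\le BN^{-1/2}\qquad\text{for all }t\ge0.
\label{eq:estimates}
\end{equation}
Let $b(s)=A(s)-\alpha s$ for $s\ge0$ and $b(s)=0$ for $s<0$, and define
\begin{equation}
\tilde m_\varphi(t)=\int_0^\infty\varphi(\tau)\,n(\tau)\,e^{b(t-\tau)-b(t)}d\tau .
\end{equation}
The range $\tau<t$ reproduces the integral term in Eq.~\eqref{eq:exact}. The range $\tau>t$ contributes a number in $[0,e^{-A(t)}]$, because $\int_t^\infty n\le m_Ne^{-\alpha t}$. The term $e^{-A(t)}W(0)$ lies in the same interval, so
\begin{equation}
|m_\varphi-\tilde m_\varphi|\le e^{-A}+|\eta_\varphi| .
\label{eq:diff}
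\end{equation}

With $G(y)=e^y-1-y\ge0$, consider
\begin{equation}
V(t)=\int_{-\infty}^tn(t-s)\,G\big(b(s)-b(t)\big)\,ds,\qquad V(0)=0 .
\end{equation}
Using $G(0)=0$, $n'\le-\alpha n$ and $\dot b=a(m)-\alpha$, we find
\begin{equation}
\dot V\le-\alpha V-[a(m)-\alpha]\,(\tilde m_1-m_N).
\end{equation}
Since $a$ is nondecreasing, $[a(m)-\alpha](m-m_N)\ge0$. No smoothness of $a$ is needed, which matters because $a$ develops a step at $m=1$ for $\zeta\ge1$ and $N\to\infty$. Together with $|a-\alpha|\le r$ and Eq.~\eqref{eq:diff}, this gives $\dot V\le-\alpha V+r(e^{-A}+|\eta_1|)$. Integrating and using Eq.~\eqref{eq:estimates},
\begin{equation}
\langle V(t)\rangle\le B\left(e^{-2\alpha t/3}+N^{-1/2}\right).
\end{equation}

To return to the mass, note that $|e^y-1|\le G+\sqrt{2G}$. This follows from $G\ge y^2/2$ for $y\ge0$ and from $G\ge(1-e^y)^2/2$ for $y<0$. As $\int n=m_N<1$, the Cauchy--Schwarz inequality gives $|\tilde m_\varphi-\int\varphi n|\le V+\sqrt{2V}$. Therefore
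\begin{equation}
\Big\langle\Big|m_\varphi(t)-\int_0^\infty\varphi\,n\,d\tau\Big|\Big\rangle\le B\left(e^{-\alpha_Nt/3}+N^{-1/4}\right).
\label{eq:relax}
\end{equation}
The left side is at most $1$, so enlarging $B$ covers the finitely many small $N$. For $\varphi=1$ this is our first main result, Eq.~\eqref{eq:main1}.

The proof uses $\alpha_*$ only as a positive lower bound on $\alpha_N$. For collective bias with $\zeta<1$ one has $\alpha_N\ge\alpha_0\ge r(1-\zeta)$, so Eq.~\eqref{eq:relax} then holds for $r\mu\le1$ as well, with $B$ depending also on $\zeta$.

\section{Collective bias resets}
\label{sec:bias}

At each $N$ the visits have a unique stationary distribution (Appendix~\ref{app:doeblin}). Equation~\eqref{eq:relax} is uniform in the initial state, so it holds for this distribution without the exponential term.

\subsection{Essential singularity for $\zeta<1$}

For $\zeta<1$, $a(m)$ converges uniformly to $r[1-(1-m)^{1-\zeta}]/m$. By Eqs.~\eqref{eq:fixed} and \eqref{eq:relax}, $K/N$ converges to the unique solution $u\in(0,1)$ of
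\begin{equation}
u=1-r\tilde\mu(\alpha),\qquad u^{1-\zeta}=\hat\psi(\alpha).
\label{eq:u}
\end{equation}
For $\zeta=0$ this gives $\alpha=r$ and $m=1-\hat\psi(r)$, as found in Ref.~\cite{vilk}.

To approach the transition, put $\nu=1-\zeta$. The first equation defines an increasing function $\alpha(u)$, analytic near $u=0$, with $\alpha(0)=\alpha_*$. Then $R(u)=\ln\hat\psi(\alpha(u))$ is analytic and decreasing, with $R(0)=\ln\rho$. The second equation reads $u=e^{R(u)/\nu}$, whence $u\le\rho^{1/\nu}$. Substituting this bound back gives
\begin{equation}
u=\rho^{1/\nu}\left[1+O\!\left(\rho^{1/\nu}/\nu\right)\right],
\end{equation}
which proves Eq.~\eqref{eq:sub}. Moreover, $du/d\nu=-uR/[\nu(\nu-uR')]$. By induction each derivative of $u$ is $u$ times a quantity bounded by a power of $1/\nu$. All derivatives therefore vanish as $\zeta\to1^-$.

\subsection{Condensed phase and critical point}

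For $\zeta\ge1$ we first locate the fixed point. Let $k_N=\lfloor N(1-m_N)\rfloor$. Since $ma(m)$ is nondecreasing, Eq.~\eqref{eq:a} gives $\alpha_Nm_N\le r[1-F(k_N)]$, that is,
\begin{equation}
F(k_N)\le\hat\psi(\alpha_N)<\rho .
\label{eq:kN}
\end{equation}
Increasing $\zeta$ moves weight to lower $k$, so $F(k)\ge H_k/H_N$, where $H_k=\sum_{i\le k}1/i$. With $\ln(k+1)\le H_k$ and $H_N\le1+\ln N$, Eq.~\eqref{eq:kN} yields $1-m_N\le eN^{\rho-1}$. Thus $u=0$ for all $\zeta\ge1$, and $u(\zeta)$ is infinitely differentiable but not analytic at $\zeta=1$.

As $|\tilde\mu'|$ is bounded below on $[\alpha_*,r]$, we also have $\alpha_N-\alpha_*=O(N^{\rho-1})$. Applying Eq.~\eqref{eq:relax} to the flux, for which $\int hn=r\hat\psi(\alpha_N)$, we obtain
\begin{equation}
\Delta_N\equiv\langle|j/r-\rho|\rangle=O\!\left(N^{-1/4}+N^{\rho-1}\right).
\label{eq:Delta}
\end{equation}

This macroscopic estimate is enough to resolve $K$ on microscopic scales. The number $K$ increases by one at rate $Nj$ and decreases by one at rate $rNF(K)$. With $P_k=\Pr(K=k)$, stationarity requires $rF(k+1)P_{k+1}=\langle j\,\mathbf 1_{K=k}\rangle$. Hence, for $0\le k\le N$ and with $P_{N+1}=0$,
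\begin{equation}
F(k+1)P_{k+1}=\rho P_k+e_k,\qquad\sum_k|e_k|\le\Delta_N .
\label{eq:balance}
\end{equation}

\textit{Regime $\zeta>1$.} Summing Eq.~\eqref{eq:balance} from $k$ upward gives $F(k+1)\Pr(K>k)\le\rho\Pr(K\ge k)+\Delta_N$. Since $F\ge F_\infty$ and $F_\infty(k)\to1>\rho$, the quantity $\limsup_N\Pr(K\ge k)$ decays geometrically at large $k$. No probability escapes to infinity, and every limit point satisfies $F_\infty(k+1)P_{k+1}=\rho P_k$. This proves Eq.~\eqref{eq:super}. For extremal resets the limit is geometric, $P_k=(1-\rho)\rho^k$, so all $N$ particles sit at the origin together for a fraction $\alpha_*/r$ of the time.

\textit{Critical point $\zeta=1$.} Multiply Eq.~\eqref{eq:balance} by $F(k)-\rho$ and sum over $k$. Using $F(K-1)=F(K)-p_K$ and setting $p_0=0$, we find
\begin{equation}
Q\equiv\langle[F(K)-\rho]^2\rangle\le\Delta_N+\langle p_K\rangle .
\label{eq:Q}
\end{equation}
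Here $F(K)=H_K/H_N$. If $F(K)\ge\rho/2$, then $p_K\le1/K\le eN^{-\rho/2}$. The opposite event has probability at most $4Q/\rho^2$, and on it $p_K\le1/H_N$. Therefore
\begin{equation}
\left[1-\frac{4}{\rho^2H_N}\right]Q\le\Delta_N+eN^{-\rho/2}.
\end{equation}
By Eq.~\eqref{eq:Delta}, $Q$ decays at least as a power of $N$, and $\langle(H_K-\rho H_N)^2\rangle=H_N^2Q\to0$. The expansion $H_k=\ln k+\gamma_E+o(1)$ now gives Eq.~\eqref{eq:crit} and completes our second main result. The critical exponent $\rho$ varies continuously with $r$ and $\psi$.

The same argument describes the finite-size rounding. Let $\zeta=1+y/\ln N$ with fixed $y\ne0$. Then $F(\lfloor N^\theta\rfloor)\to(1-e^{-y\theta})/(1-e^{-y})$ for $0\le\theta\le1$. Equation~\eqref{eq:kN} gives $m_N\to1$, so $\Delta_N\to0$, and Eq.~\eqref{eq:Q} gives $Q\le\Delta_N+p_1\to0$. Hence, in probability,
\begin{equation}
\frac{\ln K}{\ln N}\to-\frac1y\ln\left[1-\rho\left(1-e^{-y}\right)\right].
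\end{equation}

As a check, take exponential waiting times. Then $K$ is a birth--death chain with $P_{k+1}/P_k=(1-k/N)/[r\mu F(k+1)]$, in agreement with Eq.~\eqref{eq:main2} and the value $\rho=1/(r\mu)$ from Eq.~\eqref{eq:star}. For extremal resets this chain is Erlang's loss system~\cite{kelly}. For other waiting times the two models differ: Erlang's distribution depends only on $\mu$, while $\rho$ depends on all of $\psi$ and stays positive when $\mu=\infty$.

\subsection{Stationary density for $\zeta<1$}

We next take $d=1$ and the kernel $\omega$ of Eq.~\eqref{eq:pareto}, with any $\psi$. In this subsection only, we start from the hydrodynamic description of Ref.~\cite{vilk}. Its stationary equation [Eq.~(41) there] is
\begin{equation}
\frac{C_s(x)}{\tilde\mu(\alpha(x))}=\int\omega(x-x')\,\frac{\hat\psi(\alpha(x'))}{\tilde\mu(\alpha(x'))}\,C_s(x')\,dx'+r\delta(x).
\label{eq:hydro}
\end{equation}
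For $N\to\infty$ and $x\ne0$ the local reset rate is $\alpha(x)=r(1-\zeta)T^{-\zeta}$, where $T$ is the mass farther from the origin than $|x|$. At the origin we use the rate $\alpha$ of Eq.~\eqref{eq:u}.

The equation is solved by taking $T$ as the unknown, a device used for other rank-based models~\cite{KVM,groisman}. Write $C_s=(1-u)\delta(x)+c(x)$ with $c$ even, and set
\begin{equation}
\mu_\zeta(T)=\tilde\mu\big(r(1-\zeta)T^{-\zeta}\big),\qquad g=c/\mu_\zeta(T).
\end{equation}
The singular part of Eq.~\eqref{eq:hydro} is the first of Eqs.~\eqref{eq:u}. Applying $1-\ell^2\partial_x^2$ to the regular part gives $\ell^2g''=\alpha(x)c-r\hat\psi(\alpha)\delta(x)$. For $x>0$ we have $c=-T'/2$, so $\alpha(x)c=-(r/2)(T^{1-\zeta})'$ is a total derivative. Integrating from infinity, where $g$, $g'$ and $T$ vanish,
\begin{equation}
\ell^2g'=-\frac r2\,T^{1-\zeta},\qquad T'=-2\mu_\zeta(T)\,g .
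\label{eq:pair}
\end{equation}
The jump condition at $x=0$ is then the second of Eqs.~\eqref{eq:u}. The ratio of the two equations \eqref{eq:pair} is separable, and we obtain the density in parametric form,
\begin{equation}
c(T)=\frac{\mu_\zeta(T)}{\ell}\left[\frac r2\int_0^T\frac{y^{1-\zeta}}{\mu_\zeta(y)}\,dy\right]^{1/2},\qquad
|x|=\int_T^u\frac{dy}{2c(y)},\qquad 0<T\le u .
\label{eq:profile}
\end{equation}
For $\zeta=0$ this is the exponential profile of Ref.~\cite{vilk}. For $0<\zeta<1$, the large-$\alpha$ form $\tilde\mu\simeq1/\alpha$ gives $c\simeq T/[2(1-\zeta)\ell]$ as $T\to0$, so the tail has decay length $(1-\zeta)\ell$.

For the power law \eqref{eq:pareto} with $\beta<1$, consider the diffusion limit $\tau_0\to0$ at fixed $D=\ell^2/[\Gamma(1-\beta)\tau_0^\beta]$. Then $u\to1$ and $\tilde\mu(\alpha)\simeq\Gamma(1-\beta)\tau_0^\beta\alpha^{\beta-1}$, and the integrals are elementary. For every $0<\zeta<1$ the density is supported on $|x|<L$, with
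\begin{equation}
C_s(x)=\frac{1}{\beta\zeta L}\left(1-\frac{|x|}{L}\right)^{\frac{2}{\beta\zeta}-1},\qquad
L=\frac{1}{\beta\zeta}\sqrt{\frac{2D}{r^\beta}\,(2-2\zeta+\beta\zeta)\,(1-\zeta)^{1-\beta}} .
\end{equation}
The stationary size thus vanishes continuously at the transition, as $(1-\zeta)^{(1-\beta)/2}$.

\section{Time-dependent solution and aging}
\label{sec:aging}

Throughout this section all particles start at the origin with age zero.

\subsection{Large $N$ at fixed $\tau_0$}
\label{sec:largeN}

Here $r\mu$ is arbitrary, and ties may be broken by any rule that depends only on the past. Each visit is still closed by resets at a rate of at least $\alpha_0$. The drift in Eq.~\eqref{eq:dW} is then at most $r\varphi\Psi-\alpha_0W$, so
\begin{equation}
m_\varphi(t)\le\varphi(t)\Psi(t)e^{-\alpha_0t}+r\int_0^t\varphi(\tau)\Psi(\tau)e^{-\alpha_0\tau}d\tau+\int_0^te^{-\alpha_0(t-s)}d\mathcal M(s).
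\label{eq:upper}
\end{equation}
The last term has zero mean and variance at most $(r+h_0)t/N$. The mass $m$ itself has the bounded drift $rF(K)-j$, and its martingale part obeys the same variance bound. Its paths are therefore tight as $N\to\infty$, and every subsequential limit is Lipschitz continuous.

Let $z(t)=\Psi(t)+r\int_0^t\Psi$. Dropping the factors $e^{-\alpha_0\tau}\le1$ in Eq.~\eqref{eq:upper} shows that $m\le z$ and $j\le\psi+r(1-\Psi)=r-\dot z$, up to errors that vanish in mean square. For $\zeta\ge1$, $F(K)\to1$ whenever $K/N$ is bounded away from zero. Every limit path thus satisfies
\begin{equation}
m\le\min\{1,z\},\qquad \dot m\ge\dot z\ \text{ at almost all times with }m<1 .
\label{eq:ineq}
\end{equation}
If $h$ is nonincreasing, $\dot z=(r-h)\Psi$ can change sign only from negative to positive. Let $t_*=\inf\{t>0:z(t)\ge1\}$. On $(0,t_*)$ we have $m\le z<1$, and Eq.~\eqref{eq:ineq} with $m(0)=z(0)$ forces $m=z$. After $t_*$ we have $\dot z\ge0$, so $m$ cannot fall below $1$. The limit is unique, which proves our third main result, Eq.~\eqref{eq:main3}. Before $t_*$ it coincides with the mean occupancy of an infinite-server queue.

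For Eq.~\eqref{eq:pareto} with $\beta<1$ and $r\tau_0\ll1$, this gives
\begin{equation}
m(t)\simeq\frac{r\tau_0^\beta\,t^{1-\beta}}{1-\beta}\quad(1/r\ll t\le t_*),\qquad
t_*\simeq\left[\frac{1-\beta}{r\tau_0^\beta}\right]^{\frac1{1-\beta}}\simeq\frac{\Gamma(2-\beta)^{\frac1{1-\beta}}}{\alpha_*}.
\label{eq:tstar}
\end{equation}
The exponent agrees with Ref.~\cite{vilk}. The adiabatic amplitude given there is too large by the factor $\pi(1-\beta)/\sin\pi\beta$, which is $1.07$ at $\beta=0.8$ and $\pi/2$ at $\beta=1/2$, and diverges as $\beta\to0$.

Equation~\eqref{eq:tstar} shows that the memory time $1/\alpha_*$ is attained up to a numerical factor. The condition $r\mu>1$ in Eq.~\eqref{eq:main1} also cannot be dropped. For $\beta>1$ and $r\mu\le1$ one has $t_*=\infty$, and $m$ approaches $r\mu$ only as $t^{1-\beta}$.

For $\zeta<1$ we have $\alpha_0\to r(1-\zeta)$, and the same argument shows that $u(t)=1-m(t)$ obeys $\dot u\le\psi(t)e^{-\alpha_0t}+r\hat\psi(\alpha_0)-ru^{1-\zeta}$. Hence
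\begin{equation}
\limsup_{t\to\infty}u(t)\le\hat\psi(\alpha_0)^{1/(1-\zeta)}\le e^{-r\tilde\mu(\alpha_0)} .
\end{equation}
For $\beta<1$, $\tilde\mu(\alpha_0)$ diverges as $(1-\zeta)^{\beta-1}$. The order parameter therefore vanishes faster than any power of $1-\zeta$, however ties are broken.

\subsection{Diffusion limit and finite-size cutoff}

We return to random ties and let $\zeta<\infty$. Define $I(t)=r\int_0^t\Psi(\tau)e^{-\alpha_0\tau}d\tau$, and let $t_\varepsilon$ solve $\Psi(t_\varepsilon)=\varepsilon$. For all $N$ and $t$ such that $I(t)\le\varepsilon\le1/30$,
\begin{equation}
\frac{e^{-rt_\varepsilon}}{1+c_\zeta\varepsilon}\le\frac{\langle m(t)\rangle}{I(t)}\le1+\frac1{rt},
\label{eq:twosided}
\end{equation}
where $c_\zeta$ depends only on $\zeta$. The upper bound is the mean of Eq.~\eqref{eq:upper}, combined with $\Psi(t)e^{-\alpha_0t}\le I(t)/(rt)$. The lower bound is proved in Appendix~\ref{app:lower}.

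For Eq.~\eqref{eq:pareto} with $\beta<1$, choose $\varepsilon=\max\{I(t),(r\tau_0)^{\beta/2}\}$, so that $rt_\varepsilon\le\sqrt{r\tau_0}$. Both sides of Eq.~\eqref{eq:twosided} then tend to $1$ when $\tau_0\ll1/r\ll t$ and $I(t)\ll1$. The last condition is equivalent to $\min\{t,1/\alpha_0\}\ll1/\alpha_*$. In this regime, uniformly in $N$,
\begin{equation}
\langle m(t)\rangle\simeq r\tau_0^\beta\,t_c^{1-\beta}\int_0^{t/t_c}y^{-\beta}e^{-y}dy,\qquad
t_c=\frac1{\alpha_0}=\frac{N^{\zeta-1}}{r}\sum_{k=1}^Nk^{-\zeta}.
\label{eq:crossover}
\end{equation}
At large $N$, $rt_c$ tends to $1/(1-\zeta)$ for $\zeta<1$, grows as $\ln N$ for $\zeta=1$, and is proportional to $N^{\zeta-1}$ for $\zeta>1$. This proves the cutoff laws of Ref.~\cite{vilk}, and supplies their amplitudes and the crossover function.

The order of limits therefore decides the character of the transition. If $\tau_0\to0$ before $N\to\infty$, the rescaled mass $\tau_0^{-\beta}\langle m\rangle$ saturates for $\zeta<1$ and grows as $t^{1-\beta}$ for $\zeta\ge1$. This is the jump of the aging exponent reported in Ref.~\cite{vilk}, but $m$ itself vanishes in this limit. At any fixed $\tau_0$, where the localized mass is macroscopic, the long-time exponent is zero for all $\zeta$.

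\section{Discussion}

We have solved the dynamics of the localized mass for CTRW particles under rank-based Poisson resets. For $r\mu>1$, macroscopic memory is limited to a time of order $1/\alpha_*$, fixed by the reset rate and the waiting-time law alone. Strong bias shields trapped particles only while other particles are available to absorb the resets. Once the origin holds nearly everyone, a fraction $1-\rho$ of all resets falls on the condensate and renews it. The transition at $\zeta=1$ is the onset of this condensation.

The limit on memory is easy to miss when $r\tau_0$ is small. For the parameters $\beta=0.8$, $\tau_0=0.01$ and $r=1$ simulated in Ref.~\cite{vilk}, Eq.~\eqref{eq:star} gives $1/\alpha_*\approx6\times10^4$. By comparison, $t_c\approx2\times10^2$ at $\zeta=1.5$ and $N=5120$. At $\zeta=2$ the two times meet near $N\approx4\times10^4$, beyond which the cutoff should saturate. We have not run simulations, and this prediction offers a direct test.

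The limit is much shorter in the ecological setting proposed in Ref.~\cite{vilk}, where white storks have $r\approx3$ day$^{-1}$ and $r\tau_0\approx0.1$. Equation~\eqref{eq:main3} then gives $t_*=0.8$ days for $\beta=1/2$ and about $8$ days for $\beta=0.8$, even for an infinite flock. At these parameter values, rank-biased returns alone cannot sustain aging over a breeding season.

Several questions remain open. The exponents $1/3$ and $1/4$ in Eq.~\eqref{eq:main1} are not optimized. The constant $B$ depends on $\tau_0$, so our bounds do not control the joint limit $\tau_0\to0$, $N\to\infty$ with $t_c\sim1/\alpha_*$. The profile \eqref{eq:profile} solves the hydrodynamic equation exactly, but we have not proved that equation away from the origin, nor treated the time-dependent spatial profile. Finally, the closure at the origin uses only the fact that reset particles enter at the least exposed ranks, and should be useful for other selection processes with this property.

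\appendix

\section{Proof of the estimates (\ref{eq:estimates})}
\label{app:estimates}

\textit{Noise at finite times.} The integrand $f(s)=e^{-[A(t)-A(s)]}$ of $\eta_\varphi(t)$ depends on the future, but it is continuous, nondecreasing and at most $1$. Integration by parts along each path gives
\begin{equation}
\Big|\int_{s_1}^{s_2}f\,d\mathcal M\Big|\le2f(s_2)\sup_{s_1\le s\le s_2}|\mathcal M(s)-\mathcal M(s_1)| .
\label{eq:abel}
\end{equation}
By Doob's inequality the mean square of the supremum is at most $4(r+h_0)(s_2-s_1)/N$. In particular,
\begin{equation}
\langle\eta_\varphi(t)^2\rangle\le16(r+h_0)\,t/N .
\label{eq:noise}
\end{equation}

\textit{Lower bound on $A$.} Let $v=e^{A(t)-\alpha t}$, so that $v(0)=1$ and $v(s)\ge e^{-\alpha s}$. Let $\sigma$ be the first time at which $v=e^{-2}$. Put $t_1=9/\alpha$ and $\kappa=e^{-9}\Psi(9/\alpha_*)>0$. We show that $\sigma\le t_1$ is unlikely.

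Equation~\eqref{eq:exact} implies
\begin{equation}
m(t)-\eta_1(t)\ge\frac1{v(t)}\int_0^tn(t-s)\,v(s)\,ds .
\label{eq:mv}
\end{equation}
Since $\Psi$ is nonincreasing, $n(t-s)\ge n(t)e^{\alpha s}$ and $\int_t^\infty n\le n(t)/\alpha$. Since $\alpha_*<\alpha\le r$, we also have $n(t)/\alpha\ge\kappa$ for $t\le t_1$.

Consider a time $t\le\min\{\sigma,t_1\}$ with $v(t)\le e^{\kappa-2}$. Then $t\ge1/\alpha$, and $e^2v(s)\ge\max\{1,e^{2-\alpha s}\}$ for all $s\le t$. Hence
\begin{equation}
\int_0^tn(t-s)\,e^2v(s)\,ds\ge m_N-\frac{n(t)}\alpha+n(t)\int_0^{1/\alpha}\!\left(e^2-e^{\alpha s}\right)ds
=m_N+(e^2-e)\frac{n(t)}{\alpha}\ge m_N+4\kappa .
\end{equation}
At such a time Eq.~\eqref{eq:mv} gives $m-\eta_1\ge e^{-\kappa}(m_N+4\kappa)\ge m_N+2\kappa$.

Suppose $\sigma\le t_1$. Between its last visit to the level $\kappa-2$ and the time $\sigma$, $\ln v$ falls by $\kappa$. Its slope is $a(m)-\alpha\ge-\alpha$, so $a(m)<\alpha$ for a total time of at least $\kappa/\alpha$ in this interval. At those times $m<m_N$, and therefore $|\eta_1|>2\kappa$. It follows that $\int_0^{t_1}\eta_1^2\,dt\ge4\kappa^3/\alpha$. By Eq.~\eqref{eq:noise} and Markov's inequality, $\Pr(\sigma\le t_1)\le B/N$.

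If $\sigma>t_1$, then $e^{-A(t_1)}\le e^{-7}$. For large $N$ we thus have $\langle e^{-A(t_1)}\rangle\le e^{-7}+B/N\le e^{-6}$ from every initial state. The Markov property, applied on successive intervals of length $t_1$, gives
\begin{equation}
\langle e^{-[A(t)-A(s)]}\rangle\le e^{6-2\alpha(t-s)/3},\qquad 0\le s\le t .
\label{eq:decay}
\end{equation}
For $s=0$ this is the first estimate.

\textit{Noise at all times.} Split $[0,t]$ into blocks of length at most $1/\alpha$, with right ends $t-i/\alpha$, $i=0,1,\dots$. Apply Eq.~\eqref{eq:abel} and the Cauchy--Schwarz inequality to each block. With $f^2\le f$ and Eq.~\eqref{eq:decay},
\begin{equation}
\langle|\eta_\varphi(t)|\rangle\le4\sqrt{\frac{r+h_0}{\alpha_*N}}\ \sum_{i\ge0}e^{3-i/3},
\end{equation}
which is the second estimate.

\section{Stationary distribution at finite $N$}
\label{app:doeblin}

Choose $t_2$ with $\Psi(t_2)<\Psi(1)/2$, and consider the following history. During $[0,1]$ no particle jumps and exactly $2N$ resets occur. The first $N$ resets select rank one, which brings all particles to the origin. The next $N$ select each particle once, so that all ages are at most $1$. During the following time $t_2$ there is no reset and every particle jumps.

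Since $h\le h_0$ and $p_1\ge1/N$, the probability of this history has a positive lower bound independent of the initial state. It ends in the state with no open visits. By Doeblin's theorem~\cite{meyn}, a Markov process that occupies one given state at a fixed time with probability bounded below, uniformly in its starting point, has a unique stationary distribution and converges to it.

\section{Proof of the lower bound in Eq.~(\ref{eq:twosided})}
\label{app:lower}

Tag a visit that opens at time $s_0$. Resets occur at a state-independent rate, so tagging does not bias the earlier history. Let $\langle\cdot\rangle_+$ denote the average over the process in which the events that would close the tagged visit are suppressed. The visit survives to time $t$ with probability $\Psi(t-s_0)\langle\exp(-\int_{s_0}^ta\,ds)\rangle_+$. Jensen's inequality gives
\begin{equation}
\langle m(t)\rangle\ge r\int_0^t\Psi(t-s_0)\exp\Big[-\int_{s_0}^t\langle a\rangle_+\,ds\Big]ds_0 .
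\label{eq:tag}
\end{equation}
Let $X\le N-1$ be the number of untagged visits. The tagged particle has rank at least $N-X$, so $a\le\alpha_0(1-X/N)^{-\zeta}$.

To bound $X(s)$, fix $\lambda>0$. For $s'\le s$ define a product over the untagged visits,
\begin{equation}
\Pi(s')=\prod_i(1+\lambda w_i),\qquad w_i=e^{-\alpha_0(s-s')}\,\frac{\Psi(\tau_i+s-s')}{\Psi(\tau_i)} .
\end{equation}
Between events $\Pi$ grows at rate $\Pi\sum_i[h(\tau_i)+\alpha_0]\lambda w_i/(1+\lambda w_i)$. On average, the closing of visits lowers it at least as fast. The opening of visits raises it at a mean rate of at most $rN\lambda\Psi(s-s')e^{-\alpha_0(s-s')}\Pi$. A reset that does both changes $\Pi$ by no more than the sum of the two separate changes, and the tagged reset cannot raise $\Pi$. Gronwall's inequality therefore gives
\begin{equation}
\langle(1+\lambda)^{X(s)}\rangle_+\le e^{\lambda N[\Psi(s)+I(s)]}\le e^{2\varepsilon\lambda N},\qquad t_\varepsilon\le s\le t .
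\end{equation}
Letting $\lambda\to0$ gives $\langle X\rangle_+\le2\varepsilon N$. Taking $\lambda=1/(2\varepsilon)$ and $q=\lfloor N/2\rfloor+1$ gives $\Pr(X\ge q)\le(2e^2\varepsilon)^q\le4e^2\varepsilon\,2^{-q}$, because $2e^2\varepsilon<1/2$.

For $X\le N/2$, convexity gives $(1-X/N)^{-\zeta}\le1+2^{\zeta+1}X/N$. Otherwise $(1-X/N)^{-\zeta}\le N^\zeta\le(2q)^\zeta$. Thus, for $t_\varepsilon\le s\le t$,
\begin{equation}
\langle a\rangle_+\le(1+c_\zeta\varepsilon)\,\alpha_0,\qquad c_\zeta=2^{\zeta+2}+4e^2\sup_{q\ge1}(2q)^\zeta2^{-q}.
\end{equation}
For $s<t_\varepsilon$ we use $a\le r$. Equation~\eqref{eq:tag} then yields
\begin{equation}
\langle m(t)\rangle\ge e^{-rt_\varepsilon}\,r\int_0^t\Psi(\tau)\,e^{-(1+c_\zeta\varepsilon)\alpha_0\tau}d\tau\ge\frac{e^{-rt_\varepsilon}}{1+c_\zeta\varepsilon}\,I(t),
\end{equation}
where the last step rescales $\tau$ by $1+c_\zeta\varepsilon$ and uses that $\Psi$ is nonincreasing.

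\begin{thebibliography}{99}

\bibitem{brokmann} X. Brokmann, J.-P. Hermier, G. Messin, P. Desbiolles, J.-P. Bouchaud, and M. Dahan, Phys. Rev. Lett. \textbf{90}, 120601 (2003).

\bibitem{weigel} A. V. Weigel, B. Simon, M. M. Tamkun, and D. Krapf, Proc. Natl. Acad. Sci. U.S.A. \textbf{108}, 6438 (2011).

\bibitem{vilkPRX} O. Vilk, Y. Orchan, M. Charter, N. Ganot, S. Toledo, R. Nathan, and M. Assaf, Phys. Rev. X \textbf{12}, 031005 (2022).

\bibitem{metzler} R. Metzler and J. Klafter, Phys. Rep. \textbf{339}, 1 (2000).

\bibitem{schulz} J. H. P. Schulz, E. Barkai, and R. Metzler, Phys. Rev. X \textbf{4}, 011028 (2014).

\bibitem{EM} M. R. Evans and S. N. Majumdar, Phys. Rev. Lett. \textbf{106}, 160601 (2011).

\bibitem{review} M. R. Evans, S. N. Majumdar, and G. Schehr, J. Phys. A \textbf{53}, 193001 (2020).

\bibitem{kusmierz} \L. Ku\'smierz and E. Gudowska-Nowak, Phys. Rev. E \textbf{99}, 052116 (2019).

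\bibitem{vilk} O. Vilk, Macroscopic localization and collective memory in Poisson renewal resetting, arXiv:2601.13595 (2026).

\bibitem{bees} J. Berestycki, \'E. Brunet, J. Nolen, and S. Penington, Ann. Probab. \textbf{50}, 2133 (2022).

\bibitem{VAM} O. Vilk, M. Assaf, and B. Meerson, Phys. Rev. E \textbf{106}, 024117 (2022).

\bibitem{MV} B. Meerson and O. Vilk, Phys. Rev. Res. \textbf{8}, 023103 (2026); arXiv:2512.14345.

\bibitem{groisman} P. Groisman and N. Soprano-Loto, Rank dependent branching-selection particle systems, arXiv:2008.09460 (2020).

\bibitem{mercer} J. Mercer, Branching Brownian motion with rank-based selection and reaction-diffusion equations, arXiv:2605.04860 (2026).

\bibitem{VM} O. Vilk and B. Meerson, Lattice Brownian bees with cooperative reproduction: steady states, collapse, and spreading, arXiv:2605.29958 (2026).

\bibitem{keidar} T. D. Keidar and S. Reuveni, Localization-delocalization transition in diffusion with adaptive resetting, arXiv:2608.27090 (2026).

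\bibitem{kaspi} H. Kaspi and K. Ramanan, Law of large numbers limits for many-server queues, Ann. Appl. Probab. \textbf{21}, 33 (2011); arXiv:0708.0952.

\bibitem{kelly} F. P. Kelly, \textit{Reversibility and Stochastic Networks} (Wiley, Chichester, 1979).

\bibitem{wang} M. Wang and P. Chakraborty, Volterra-Skorokhod reflection and fluid limits of loss queues, arXiv:2610.22607 (2026); see also arXiv:2511.07650.

\bibitem{MMW} P. Magal, C. C. McCluskey, and G. F. Webb, Appl. Anal. \textbf{89}, 1109 (2010).

\bibitem{ma} Z. Ma and P. Magal, Proc. Amer. Math. Soc. \textbf{152}, 765 (2024).

\bibitem{KVM} P. L. Krapivsky, O. Vilk, and B. Meerson, Competition in a system of Brownian particles: Encouraging achievers, arXiv:2207.12692 (2022).

\bibitem{meyn} S. Meyn and R. L. Tweedie, \textit{Markov Chains and Stochastic Stability}, 2nd ed. (Cambridge University Press, Cambridge, 2009), Chap.~16.

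\end{thebibliography}

\end{document}
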